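\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W}
\newcommand{\m}{\mathfrak m_0}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Canonical generators and the joint kernel]{Canonical generators and the joint kernel for a class of Hilbert modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $[\I]$ be the completion of a homogeneous polynomial ideal $\I$ in a Hilbert module of holomorphic functions, and let $K$ be its reproducing kernel. Biswas and Misra showed that $\I$ has generators $q_1,\ldots,q_v$, unique up to a linear transformation, for which the vectors
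$$
q_i\big(\tfrac{\partial}{\partial\bar w_1},\ldots,\tfrac{\partial}{\partial\bar w_m}\big)K(\cdot,w)|_{w=0},\qquad 1\le i\le v,
$$
form a basis of the joint kernel at the origin. A short and self-contained proof is given. Each $q_i$ is obtained by one orthogonal projection, and the displayed vectors are biorthogonal to the $q_i$. Neither characteristic spaces nor a dimension formula are needed. The method is illustrated by examples.
\end{abstract}

\maketitle

\section{Preliminaries}

By Beurling's theorem, a non-zero submodule of the Hardy module of the disc is generated by one function, which spans the kernel of the adjoint of multiplication by $z$ on that submodule. In several variables, this kernel is replaced by the joint kernel of the adjoints of the coordinate multiplications. Its dimension is $1$ for $H^2(\mathbb D^2)$, but $2$ for the submodule of functions vanishing at the origin. For the completion of a polynomial ideal, the dimension was studied by Duan and Guo \cite{dg}, and the joint kernel was related to a coherent sheaf by Biswas, Misra and Putinar \cite{bmp}. To compute the unitary invariants arising in this way, one needs an explicit basis. We work in the following setting.

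\medskip
\noindent{\sf Assumption}. Let $\Omega\subseteq\C^m$ be a domain containing $0$ and let $\I\subseteq\C[\underline z]$ be an ideal. The module $\M=[\I]$ is a Hilbert space of holomorphic functions on $\Omega$ with a reproducing kernel $K$. It contains $\I$ as a dense subspace, and the operators $M_j$ of multiplication by $z_j$, $1\le j\le m$, are bounded on it.
\medskip

This covers every completion of an ideal that belongs to the class $\mathfrak B_1(\Omega^*)$ used in \cite{bm}. The finiteness condition in the definition of that class will not be needed. Biswas and Misra asked the following.

\medskip
\noindent{\sf Question}. When does $\I$ have generators $q_1,\ldots,q_v$ such that the vectors $q_i(\bar D)K(\cdot,w)|_{w=0}$ form a basis of $\cap_{j=1}^m\ker M_j^*$?
\medskip

They proved that every homogeneous ideal has such generators, and that these are unique up to a linear transformation \cite[Theorem 2.9 and Proposition 2.10]{bm}. (Numbered references to \cite{bm} are to the arXiv version.) Their proof has two parts. First, the joint kernel is identified with a quotient of characteristic spaces, by means of dimension formulas from \cite{cg}. Second, the given generators are corrected by multiples of those of lower degree. The coefficients of the correction satisfy a block linear system, which is analysed through the Leibniz rule and a decomposition into Gram matrices.

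In this note we give a short proof of their theorem, including the algorithm and the uniqueness. The Fock inner product, the form of the correction and formula \eqref{rep} below are taken from \cite{bm}. The closest later work is that of Eschmeier \cite{e}. For \emph{graded} Hilbert modules, he showed that the Gram--Schmidt procedure turns homogeneous generators into an orthogonal basis of the joint kernel. The projections we use are his procedure, applied in the Fock inner product to one generator at a time. Orthogonal reduction modulo an ideal also appears in Sauer's work on H-bases \cite{s}. For ideals invariant under the isotropy group of a bounded symmetric domain, the joint kernel was described by Upmeier \cite{u}.

The norm of $\M$ need not be graded, and the joint kernel need not consist of polynomials (Example \ref{ungraded}), so Eschmeier's theorem does not apply to $\M$ itself. Combining it with \cite[Lemma 2.1]{bm} would still require the characteristic spaces and their dimension formulas, together with his results on generation by wandering subspaces. Our observation is that all of these can be dropped. The derivatives of $K$ are biorthogonal to the corrected generators, and this gives independence and spanning at once. The spanning step extends the familiar proof that $K(\cdot,0)$ spans the joint kernel when the polynomials are dense (cf. \cite[Section 2]{bms}).

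The proof is in Section \ref{basis}, and Section \ref{examples} contains examples. We do not revisit the rigidity theorem or the blow-up construction of \cite{bm}.

\subsection{\sf Index of notations}\mbox{}

\medskip
\begin{tabular}{ll}
$\C[\underline z]$ & $\C[z_1,\ldots,z_m]$\\
$\m$ & the ideal of polynomials vanishing at $0$\\
$(p_1,\ldots,p_v)$ & the ideal generated by $p_1,\ldots,p_v$\\
$\N$ & the joint kernel $\cap_{j=1}^m\ker M_j^*\subseteq\M$\\
$q(\bar D)$ & the operator $q(\partial/\partial\bar w_1,\ldots,\partial/\partial\bar w_m)$\\
$k_q$ & the vector $q(\bar D)K(\cdot,w)|_{w=0}$\\
$\langle\,,\rangle$ & the inner product of $\M$, linear in the first variable\\
$\langle\,,\rangle_0,\ \|\cdot\|_0,\ \perp_0$ & the Fock inner product, norm and orthogonality
\end{tabular}

\section{Basis vectors for the joint kernel}\label{basis}

For polynomials $p=\sum a_\alpha z^\alpha$ and $q=\sum b_\alpha z^\alpha$, the Fock inner product is
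$$
\langle p,q\rangle_0=\sum_\alpha\alpha!\,a_\alpha\bar b_\alpha .
$$
In particular, homogeneous polynomials of different degrees are orthogonal.

The map $w\mapsto K(\cdot,w)$ is weakly anti-holomorphic, hence anti-holomorphic in norm. So $k_q\in\M$, and differentiating $f(w)=\langle f,K(\cdot,w)\rangle$ gives $\langle f,k_q\rangle=\sum_\alpha\bar b_\alpha\,\partial^\alpha f(0)$. For a polynomial $f$ this reads
\begin{equation}\label{rep}
\langle f,k_q\rangle=\langle f,q\rangle_0,\qquad f\in\I .
\end{equation}
Since $\I$ is dense, $M_j^*h=0$ if and only if $h\perp z_j\I$. Thus $\N$ is the orthogonal complement of $\m\I$ in $\M$, and \eqref{rep} gives
\begin{equation}\label{crit}
k_q\in\N\quad\Longleftrightarrow\quad q\perp_0\m\I .
\end{equation}

\begin{lem}\label{dual}
Suppose that $q_1,\ldots,q_v$ generate $\I$, are orthonormal in the Fock inner product, and satisfy $q_i\perp_0\m\I$ for all $i$. Then $k_{q_1},\ldots,k_{q_v}$ is a basis of $\N$.
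\end{lem}

\begin{proof}
The vectors $k_{q_i}$ lie in $\N$ by \eqref{crit}. By \eqref{rep} we have $\langle q_j,k_{q_i}\rangle=\delta_{ij}$, so they are linearly independent. If $h\in\N$, then
$$
h-\sum_{i=1}^v\langle h,q_i\rangle\,k_{q_i}
$$
is orthogonal in $\M$ to every $q_j$ and to $\m\I$. These span the dense subspace $\I$, because $\sum a_jq_j=\sum a_j(0)q_j+\sum(a_j-a_j(0))q_j$. Hence the displayed vector is zero.
\end{proof}

We now construct such generators. Let $p_1,\ldots,p_v$ be a minimal set of homogeneous generators of $\I$, numbered so that their degrees satisfy $d_1\le\cdots\le d_v$. Put $\I_i=(p_1,\ldots,p_i)$ and $\I_0=\{0\}$. Let $P_i$ be the Fock orthogonal projection onto the finite dimensional space $E_i$ of homogeneous polynomials of degree $d_i$ in $\I_{i-1}$. Minimality gives $p_i\notin\I_{i-1}$, so we may define
\begin{equation}\label{def}
q_i=\frac{p_i-P_ip_i}{\|p_i-P_ip_i\|_0},\qquad 1\le i\le v .
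\end{equation}
This polynomial is homogeneous of degree $d_i$. We check the three hypotheses of Lemma \ref{dual}.

\begin{enumerate}
\item[(a)] Modulo $\I_{i-1}$, the polynomial $q_i$ is a non-zero scalar multiple of $p_i$. Hence $(q_1,\ldots,q_i)=\I_i$ by induction, and $q_1,\ldots,q_v$ generate $\I$.

\item[(b)] If $f\in\I_{i-1}$, then its homogeneous part of degree $d_i$ lies in $E_i$, so $\langle f,q_i\rangle_0=0$. Thus $q_i\perp_0\I_{i-1}$. In particular, $q_1,\ldots,q_v$ are orthonormal.

\item[(c)] We have $\m\I=\sum_j\m q_j$. If $j<i$, then $\m q_j\subseteq\I_{i-1}$. If $j\ge i$, then the elements of $\m q_j$ involve only monomials of degree greater than $d_i$. In both cases $q_i\perp_0\m q_j$, so $q_i\perp_0\m\I$.
\end{enumerate}

Lemma \ref{dual} now yields the theorem of Biswas and Misra.

\begin{thm}\label{main}
Let $\I\subseteq\C[\underline z]$ be a homogeneous ideal with a minimal set of homogeneous generators $p_1,\ldots,p_v$, and let $K$ be the reproducing kernel of $[\I]$. Then the polynomials $q_1,\ldots,q_v$ in \eqref{def} generate $\I$, and
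$$
\{q_i(\bar D)K(\cdot,w)|_{w=0}:1\le i\le v\}
$$
is a basis of $\cap_{j=1}^m\ker M_j^*$. \qed
\end{thm}

To see that these generators are canonical, consider the space
$$
\W(\I)=\{r\in\I:r\perp_0\m\I\},
$$
which depends neither on a choice of generators nor on the norm of $\M$.

\begin{prop}\label{unique}
The polynomials $q_1,\ldots,q_v$ of Theorem \ref{main} form a basis of $\W(\I)$, and $\I$ cannot be generated by fewer than $v$ elements. For $r_1,\ldots,r_n\in\I$, the vectors $k_{r_1},\ldots,k_{r_n}$ form a basis of $\N$ if and only if $n=v$ and $r_i=\sum_jc_{ij}q_j$ for an invertible scalar matrix $(c_{ij})$.
\end{prop}

\begin{proof}
By (c), each $q_j$ lies in $\W(\I)$. Write $r\in\W(\I)$ as $\sum c_jq_j+s$ with $c_j\in\C$ and $s\in\m\I$. Then $s\in\W(\I)\cap\m\I$, so $\|s\|_0=0$. Thus the $q_j$ form a basis of $\W(\I)$, and $\I=\W(\I)\oplus\m\I$. The classes of any set of generators span $\I/\m\I$, so such a set has at least $v$ elements.

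By Theorem \ref{main}, the linear map $r\mapsto k_r$ is an isomorphism of $\W(\I)$ onto $\N$. By \eqref{crit}, every $r\in\I$ with $k_r\in\N$ lies in $\W(\I)$. The last assertion follows.
\end{proof}

In \cite[Proposition 2.10]{bm}, uniqueness is stated in terms of characteristic spaces. The hypothesis there requires that the generators $r_i$ satisfy $\partial r_i/\partial z_j\perp_0\I$ for all $j$. Since $\langle f,\partial r/\partial z_j\rangle_0=\langle z_jf,r\rangle_0$, this says that $r_i\in\W(\I)$. So Proposition \ref{unique} contains that statement as well.

\begin{rem}\label{alg}
Formula \eqref{def} is an algorithm. The space $E_i$ is spanned by the products $z^\alpha p_s$ with $s<i$ and $|\alpha|=d_i-d_s$. Therefore $P_ip_i=\sum c_{\alpha s}z^\alpha p_s$, where $(c_{\alpha s})$ is any solution of
\begin{equation}\label{normal}
\sum_{\alpha,s}c_{\alpha s}\langle z^\alpha p_s,z^\beta p_t\rangle_0=\langle p_i,z^\beta p_t\rangle_0,\qquad t<i,\quad|\beta|=d_i-d_t .
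\end{equation}
A solution exists because the projection exists. Nothing has to be proved about the coefficient matrix.
\end{rem}

\begin{rem}\label{general}
The construction works unchanged for weighted homogeneous ideals with positive integer weights, on reading ``weighted degree'' for ``degree''.

For an arbitrary ideal, generators as in the Question exist if and only if $\W(\I)$ generates $\I$. Necessity follows from \eqref{crit}. For sufficiency, note that $\W(\I)$ embeds in the finite dimensional space $\I/\m\I$, and apply Lemma \ref{dual} to an orthonormal basis of $\W(\I)$.
\end{rem}

\section{Examples}\label{examples}

\begin{ex}
Let $\I=(z_1+z_2,\,z_2^n)\subseteq\C[z_1,z_2]$ with $n\ge2$. The space $E_2$ has codimension one among the homogeneous polynomials of degree $n$, so $\I$ contains all of them. The polynomial $(z_1-z_2)^n$ is annihilated by $\partial_1+\partial_2$, hence it is Fock orthogonal to $E_2$. Up to scalars, the canonical generators are therefore $z_1+z_2$ and $(z_1-z_2)^n$. The case $n=2$ is \cite[Example 2.11]{bm}.

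If $[\I]$ is the closure of $\I$ in $H^2(\mathbb D^2)$ and $q=\sum b_\alpha z^\alpha$, then $k_q$ is the projection of $\sum\alpha!\,b_\alpha z^\alpha$ onto $[\I]$. So the joint kernel has the basis
$$
z_1+z_2,\qquad \sum_{l=0}^n(-1)^l z_1^{n-l}z_2^l .
$$
\end{ex}

\begin{ex}
Take $p_1=z_1^2$, $p_2=z_1z_2$ and $p_3=(z_1+z_2)^3$. Here $E_3$ is spanned by $z_1^3$, $z_1^2z_2$ and $z_1z_2^2$, so the canonical generators are $z_1^2$, $z_1z_2$ and $z_2^3$, up to scalars. Since $z_2p_1=z_1p_2$, the $4\times4$ matrix in \eqref{normal} for $i=3$ is singular. The arXiv version of \cite{bm} solves the corresponding system by inverting its matrix, so that step needs amending in such cases. The projection is unaffected by relations among the generators.
\end{ex}

\begin{ex}\label{ungraded}
Let $\I=(z_1,z_2)$ and $g(z)=(1-z_1/2)^{-1}$. Give the functions in $H^2(\mathbb D^2)$ that vanish at $0$ the equivalent norm $\|f/g\|_{H^2}$. The reproducing kernel is then
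$$
K(z,w)=g(z)\overline{g(w)}\Big(\frac{1}{(1-z_1\bar w_1)(1-z_2\bar w_2)}-1\Big).
$$
The canonical generators are $z_1$ and $z_2$, and the corresponding basis of the joint kernel is $z_1g$, $z_2g$. Thus the joint kernel contains no non-zero polynomial, although the ideal is homogeneous.
\end{ex}

\begin{ex}
By Remark \ref{general}, a non-zero principal ideal $(p)$ has generators as in the Question exactly when $p\perp_0\m p$. Indeed, $\dim\W(\I)\le1$ here, and a single generator of $(p)$ is a scalar multiple of $p$. The condition holds for the non-homogeneous polynomial $p=z_1^5+z_1^2z_2^2+z_2^5$, since none of its monomials divides another. It fails for $p=z_1+z_1^2$, since $\langle z_1p,p\rangle_0=2$.
\end{ex}

\end{document}
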